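\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{inproof}{\noindent{\it Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\F}{\mathbb F}
\begin{document}

\title{Shortest sequences of radius $k$ over alphabets of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{$k$-radius sequence}, any two symbols of the alphabet occur somewhere at most $k$ places apart. We determine the least length $f_k(n)$ of such a sequence over $n$ symbols exactly whenever $n\ge k^C$, where $C$ is an absolute constant. In the same range we find the exact optimum of the underlying caching problem with an unrestricted replacement strategy. Both results come from an analogue of Euler's theorem for $k$-th powers of cycles in nearly complete multigraphs.
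\end{abstract}

\section{Introduction}

\subsection{$k$-radius sequences}

Consider a computation that must compare every two of $n$ large files, with room in fast memory for only $k+1$ of them. If each newly read file displaces the oldest one, then two files meet when they are read at most $k$ steps apart. Jaromczyk and Lonc \cite{JL} therefore defined a \emph{$k$-radius sequence} to be a sequence in which any two symbols of the alphabet occur somewhere within distance $k$. The basic question is to find $f_k(n)$, the least length of such a sequence over $n$ symbols. We write $f_k^{cyc}(n)$ for the least length when distances are measured cyclically.

The case $k=1$ was solved by Ghosh \cite{Gh}. The case $k=2$ was treated by Chee {\it et al.} \cite{CLTZ} and by Bondy, Lonc and Rz\k{a}\.zewski \cite{BLR}, who also found optimal sequences when $k$ is a prime power and $n=2k^2+2k+1$. For fixed $k$, the formula $f_k(n)\sim n^2/2k$ was proved in many cases by Blackburn and McKee \cite{BM}, and in general by Blackburn \cite{Bl}. The error term was reduced to $O(n^{1+\varepsilon})$ by Jaromczyk, Lonc and Truszczy\'nski \cite{JLT}, and to $O(n\log n)$ by D\k ebski, Lonc and Rz\k{a}\.zewski \cite{DLRcirc}. When $k$ grows like a power of $n$, asymptotic estimates are given in \cite{JLT,DL}.

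\subsection{$k$-radius sequences for graphs}

D\k ebski, Lonc and Rz\k{a}\.zewski \cite{DLR} studied the version in which only the pairs forming a graph $G$ have to meet. Let $f_k(G)$ be the least length of a sequence that brings the ends of every edge within distance $k$. Let $c_k(G)$ be the least number of reads when any file in memory may be the one displaced. A read creates at most $k$ new pairs, and one occurrence of a symbol is close to at most $2k$ others. As shown in \cite{DLR}, for graphs with more than $k+1$ non-isolated vertices this gives
\begin{equation}\label{lower}
c_k(G)\ge\frac{e(G)}k+\frac{k+1}2
\qquad\text{and}\qquad
f_k(G)\ge\sum_v\left\lceil\frac{\deg v}{2k}\right\rceil .
\end{equation}
The same paper finds $f_k(K_{m,n})$ asymptotically for fixed $k$, and proves that both parameters are NP-hard to compute for $k\geq2$.

\subsection{Our contributions}

We find $f_k(n)$ exactly as soon as $n$ is polynomially large in $k$. In all our theorems $C$ is the same absolute constant. The proofs of the next three are in Section~\ref{sec:app}.

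\begin{theorem}\label{thm:f}
Let $k\ge2$ and $n\ge k^C$. Put $m=\lceil\frac{n-1}{2k}\rceil$ and $\sigma=2km-(n-1)$. Then
\[
f_k(n)=nm+\max(0,k-\sigma)\qquad\text{and}\qquad f_k^{cyc}(n)=nm.
\]
\end{theorem}

We have not computed $C$, and our argument needs it to be large. It cannot be smaller than $2$ (Proposition~\ref{prop:two}). The second result shows that both bounds in (\ref{lower}) are essentially attained by all graphs close to $K_n$.

\begin{theorem}\label{thm:c}
Let $k\ge2$ and $n\ge k^C$. If a graph $G$ has $n$ vertices and minimum degree at least $n-n^{1/5}$, then
\[
c_k(G)=\left\lceil\frac{e(G)}k+\frac{k+1}2\right\rceil
\qquad\text{and}\qquad
0\le f_k(G)-\sum_v\left\lceil\frac{\deg v}{2k}\right\rceil\le k+3.
\]
\end{theorem}

In particular, for $G=K_n$ the first-in first-out rule costs $\sigma n/2k+O(k)$ extra reads.

Call a loopless multigraph on $n$ vertices \emph{nearly complete} if, for each vertex $v$, the numbers $|\text{multiplicity of }vx-1|$, $x\ne v$, add up to at most $n^{1/4}$. An \emph{Euler tour of radius $k$} is a cyclic sequence of vertices whose pairs of terms at distance at most $k$ list the edges, each with its exact multiplicity.

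\begin{theorem}\label{thm:euler}
Let $k\ge2$ and $n\ge k^C$. A nearly complete multigraph on $n$ vertices has an Euler tour of radius $k$ if and only if all its degrees are divisible by $2k$.
\end{theorem}

\subsection{Related problems}

For $k=2$ and simple graphs, Theorem~\ref{thm:euler} is contained in a theorem of Glock, Parczyk, Rathke and Szab\'o \cite{GPRS} on extra-tight Euler tours, which allows a linear number of missing edges at each vertex. As they point out, a decomposition into short closed tours does not suffice, because splicing two tours changes the set of covered pairs. Theorem~\ref{thm:euler} is also a statement about \emph{detachments}, which Edwards \cite{Ed} studied for certain classes of graphs of bounded degree.

A second difficulty is the growth of $k$. Random packing, which underlies \cite{Bl,DLR}, is a tool for small $k$, so our approximate solution has to be algebraic.

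Several ingredients have precedents. The recursive splitting into $2k+1$ classes follows \cite{JLT}. Powers of a primitive element were used for a similar purpose by Criado and Santos \cite{CS}. Correcting an algebraic template by random local changes is the strategy of Keevash \cite{Ke}. Exchanging two colours along a grid resembles the transformers of Barber {\it et al.} \cite{BKLO} and the switchers of \cite{GPRS}. The turns in Section~\ref{sec:app} are adapted from \cite{GPRS}.

\section{Euler tours of radius $k$ in nearly complete multigraphs}

Put $r=2k$ and $s=2k+1$. We view a sequence as a colouring of a graph, whose vertices we call \emph{positions}. The \emph{image} of a (partial) colouring $\phi$ is the multigraph with one edge $\phi(p)\phi(p')$ for each edge $pp'$ with both ends coloured. The \emph{window} of a position is its closed neighbourhood. Let $P_L^k$ and $C_L^k$ be the $k$-th powers of the path and the cycle on $L$ vertices. A \emph{tour} is a colouring of some $C_L^k$ with $L\ge s$. A family of tours \emph{decomposes} the sum of their images.

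All our results follow from the next statement.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $n\ge k^C$. Let $G$ be a nearly complete multigraph on an $n$-set $V$, let $H$ be a graph with $e(H)=e(G)$, and let $\psi$ be a partial colouring of $H$ by elements of $V$. Denote by $d_\psi(v)$ the sum of the degrees of the positions coloured $v$. Suppose that
\begin{itemize}
\item[(a)] all but at most $n^{5/4}$ positions lie in one uncoloured copy of some $P_L^k$;
\item[(b)] each uncoloured position has degree $r$, and its coloured neighbours have distinct colours;
\item[(c)] the image of $\psi$ is contained in $G$;
\item[(d)] $d_\psi(v)\le n^{1/4}$ and $d_\psi(v)\equiv\deg_Gv\pmod r$ for all $v\in V$.
\end{itemize}
Then $\psi$ extends to a colouring of $H$ with image $G$.
\end{theorem}

Here is the plan. We split most of $K_n$ into complete multipartite graphs, called units, and decompose each unit into few tours. Writing these tours along $H$ leaves an error of degree about $n^{1/3}$. By symmetry, a unit can be relabelled so that it contains about $n^{1/2}$ disjoint windows of our choice. Recolouring the centres of well-chosen windows removes the error.

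Let $K_{a\times b}$ be the complete multipartite graph with $a$ classes of size $b$. We use four known results.
\begin{itemize}
\item[(T1)] (Chowla, Erd\H os and Straus \cite{CES}.) There is an absolute integer $\gamma\geq1$ such that $K_{a\times b}$ decomposes into copies of $K_a$ whenever $a\ge3$ and $b\ge a^\gamma$.
\item[(T2)] (Iwaniec \cite{Iw}, in a weak form.) For large $y$, every interval of length $y^3$ contains an integer with no prime factor at most $y$.
\item[(T3)] (Ingham \cite{In}.) For large $x$ there is a prime in $[x,x+x^{2/3}]$.
\item[(T4)] (The Local Lemma, see \cite{AS}.) Consider finitely many events, each determined by some of a set of independent random choices. Suppose that, for each event, the probabilities of the events sharing a choice with it (itself included) add up to at most $1/4$. Then with positive probability none of them occurs.
\end{itemize}

\begin{prop}\label{prop:lift}
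If $\rho$ is a product of $j$ primes larger than $2s$, not necessarily distinct, then $K_{s\times\rho}$ decomposes into $2^j$ tours, each of which visits the $s$ classes in cyclic order.
\end{prop}

\begin{proof}
For $j=0$ note that $K_s=C_s^k$. For the induction step, replace each vertex by a copy of $\F_p$, where $p>2s$ is prime. Take a tour $x_0,\dots,x_{L-1}$ with $s\mid L$, and extend it periodically. Let $\theta$ generate $\F_{p^2}^*$, let $T:\F_{p^2}\to\F_p$ be a nonzero $\F_p$-linear map, and put $e_i=2(i\bmod s)+\lfloor i/L\rfloor$. Replace the tour by the two tours
\[
(x_i,0),\quad 0\le i<L,\qquad\text{and}\qquad (x_i,T(\theta^{e_i})),\quad 0\le i<L(p^2-1).
\]
Let $0\le i<L$ and $i<i'\le i+k$. Since $e_{i+L}=e_i+1$, the edges lying above $x_ix_{i'}$ have second coordinates $(T(\alpha\theta^{e_i}),T(\alpha\theta^{e_{i'}}))$, once for each $\alpha\in\F_{p^2}$. We have $0<|e_{i'}-e_i|<p+1$, so $\theta^{e_{i'}-e_i}\notin\F_p$. Hence this linear function of $\alpha$ is injective, and every element of $\F_p^2$ appears exactly once.
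\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon>0$ be a small absolute constant and put $\Lambda=n^\varepsilon$. We write $O^*(X)$ for a quantity bounded by $\Lambda^AX$, where $A$ is an absolute constant independent of $\varepsilon$. We choose $\varepsilon$ small in terms of the finitely many exponents $A$ that occur. We then choose $C$ so large that $\Lambda$ exceeds $2s$, $\log n$, $2^{1/\varepsilon}$ and all other constants below.

An integer is \emph{rough} if it has no prime factor at most $\Lambda$. For rough $\rho\le n$, Proposition~\ref{prop:lift} uses at most $\Lambda$ tours.

\step{Step 1. A small geometry.}
Let $u\in[\Lambda^{10},\Lambda^{11}]$ be a power of $s$, and let $q\in[u,u+u^{2/3}]$ be prime. Fix a set of $u$ elements of $\F_q$. The \emph{points} are the pairs $(i,j)$ with $i$ in this set and $j\in\F_q$. Points with the same $i$ form a \emph{group}. The \emph{lines} are the sets given by the equations $j=\alpha i+\beta$.

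Two points from different groups lie on exactly one line. Each point lies on $q$ lines, and exactly $u-1$ of them meet any given line that avoids the point. The \emph{type} of a set of points is the set of groups it meets.

\begin{clm}\label{cl:grid}
Let $\bar a,\bar y,\bar b,\bar x$ be points from distinct groups, no three collinear, and let $\mathcal B$ be a set of at most eight lines. There are distinct lines $\ell_1,\dots,\ell_r$ through $\bar a$ and $\ell'_1,\dots,\ell'_r$ through $\bar b$ with the following properties.
\begin{itemize}
\item We have $\bar y\in\ell_1$, $\bar x\in\ell'_1$, and $\ell_i,\ell'_i\notin\mathcal B$ for $i\ge2$.
\item For $(i,j)\ne(1,1)$ the lines $\ell_i$ and $\ell'_j$ meet in a point $\bar g_{ij}$.
\item Each \emph{row} $\{\bar a,\bar g_{i1},\dots,\bar g_{ir}\}$, with $\bar y$ in place of $\bar g_{11}$, and each \emph{column} $\{\bar b,\bar g_{1j},\dots,\bar g_{rj}\}$, with $\bar x$ in place of $\bar g_{11}$, consists of $s$ distinct points.
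\end{itemize}
\end{clm}

\begin{inproof}
The lines $\ell_1,\ell'_1$ are determined. Choose the others one at a time. A line through $\bar a$ is required to be new, to lie outside $\mathcal B$, to avoid $\bar b$ and $\bar x$, and to meet all the lines already chosen through $\bar b$. This excludes at most $10+r(q-u+2)<q$ lines. Lines through $\bar b$ are chosen symmetrically. Two lines $\ell'_j$ meet only in $\bar b$, none contains $\bar a$, and those with $j\ge2$ avoid $\bar y$. So the points of a row are distinct, and likewise for columns.
\end{inproof}

Fix one such \emph{grid} for each choice of the four points and of $\mathcal B$. Let $\mathcal F$ consist of the types of all rows and columns of these grids. In addition, for any two groups and any set of at most five other groups, put into $\mathcal F$ one set of $s$ groups that contains the two and misses the others. Then $|\mathcal F|=O^*(1)$.

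\step{Step 2. The model of a unit.}
Put $w_1=s^\gamma$. The graph $K_{u\times w_1}$ decomposes into copies of $K_s$: divide its classes into $s$ equal bundles, apply (T1) to the edges between bundles, and continue inside each bundle.

Let $w_2=\max((uw_1)^\gamma,|\mathcal F|)$ and $w=w_1w_2=O^*(1)$. Index the classes of $K_{u\times w}$ by the groups. This graph is a $w_2$-fold blow-up of $K_{u\times w_1}$. So (T1), applied to $K_{uw_1\times w_2}$, splits it into $w_2^2$ copies of $K_{u\times w_1}$. We may permute the classes separately in each copy. Thus $K_{u\times w}$ has a $K_s$-decomposition in which every type in $\mathcal F$ occurs.

Put $Y=n/(uqw)$, $A_0=\lceil\sqrt Y\rceil+1$ and $B_0=\sqrt{A_0^2-Y}=\Theta(Y^{1/4})$. By (T2) there is an integer $B\in[B_0-\Lambda^3,B_0]$ such that $\rho=A_0+B$ is rough. Put $t=A_0-B$ and $c=w\rho$. Since $\rho t-Y=B_0^2-B^2$,
\begin{equation}\label{sizes}
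n\le uqct\le n+O^*(n^{1/4}).
\end{equation}
Also $t\le\rho\le c$, and all three numbers are within a factor $O^*(1)$ of $n^{1/2}$.

Blow up $K_{u\times w}$ by $\rho$ and apply Proposition~\ref{prop:lift} to each blown-up $K_s$. This decomposes $K_{u\times c}$ into $O^*(1)$ tours, which we call the \emph{model}. In each of these tours fix a place where it will be cut.

\begin{clm}\label{cl:model}
Let $i\in\tau\in\mathcal F$, and let $Z$ be a set of fewer than $\rho$ vertices of $K_{u\times c}$. The model has a position with colour in class $i$ whose window has one colour in each class of $\tau$ and no colour in $Z$.
\end{clm}

\begin{inproof}
Consider the tours of a blown-up $K_s$ of type $\tau$. They have $\rho^2$ positions with colour in class $i$, and each vertex of this $K_{s\times\rho}$ appears in the windows of exactly $\rho$ of them.
\end{inproof}

\step{Step 3. An approximate decomposition.}
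We call the elements of $V$ \emph{real}. By (\ref{sizes}) we can add $O^*(n^{1/4})$ \emph{dummy} vertices and divide the resulting set into \emph{parts} of size $ct$, one for each point. We write $\bar v$ for the point whose part contains $v$.

For each point and each line $\ell$ through it, divide its part independently and uniformly at random into $t$ \emph{$\ell$-clusters} of size $c$. A line $\ell$ through $\bar v$ is \emph{bad for} a real vertex $v$ if the $\ell$-cluster of $v$ contains a dummy. It is \emph{bad for} two real vertices if they lie in one $\ell$-cluster. We fix an outcome in which
\begin{itemize}
\item[(C1)] two clusters of one part that belong to different lines share at least $c/2t$ vertices;
\item[(C2)] at most four lines are bad for any real vertex, or for any two real vertices.
\end{itemize}
Indeed, the intersections in (C1) are hypergeometric with mean $c/t\ge\Lambda^{10}$, so (C1) holds with high probability. A line is bad for a given vertex with probability $O^*(n^{-1/4})$, and for a given pair with probability at most $1/t$. Hence (C2) fails with probability $O^*(n\cdot n^{-5/4}+n^2\cdot n^{-5/2})$.

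For each line $\ell$, apply (T1) to the $K_{u\times t}$ whose vertices are the $\ell$-clusters. Each resulting $K_u$ gives a copy of $K_{u\times c}$, which we call a \emph{unit} on $\ell$. Two vertices whose points are in different groups lie in exactly one common unit. Each $\ell$-cluster lies in $t$ units on $\ell$. If one of these is chosen uniformly, its cluster at any other point of $\ell$ is uniformly distributed.

Put a copy of the model on each unit as follows. Order each cluster cyclically, and identify it with the corresponding class of the model using a different cyclic shift in each of its $t\le c$ units. Then a vertex plays a given role in at most one unit on each line.

It remains to cover pairs within a group. Let $S$ be the set of real vertices belonging to one group. If $|S|>n^{1/3}$, choose a rough $\rho'\in[|S|/s,|S|/s+\Lambda^3]$ and add new dummies to form $s$ classes of size $\rho'$. Decompose this $K_{s\times\rho'}$ by Proposition~\ref{prop:lift}, and repeat the procedure with the real vertices of each class. After $O(\log n)$ rounds each $v\in V$ lies in a final set $S_v$ with $n^{1/3}/2s\le|S_v|\le n^{1/3}$.

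Let $H_0$ be the disjoint union of all the tours constructed. Its image is a simple graph, in which a real vertex $v$ is adjacent to $V\setminus S_v$ and to $O^*(n^{1/4})$ dummies. There are $O^*(n)$ tours, and $O^*(n^{5/4})$ positions have dummy colours. Fix a place to cut each tour outside the units too.

A pair of real vertices is \emph{forbidden} if it is not an edge of $G$ after the image of $\psi$ has been subtracted. Forbidden pairs form a graph of maximum degree at most $2n^{1/4}$. A position of $H_0$ is \emph{spoilt} if it has a dummy colour or is an end of an edge with forbidden image. It is \emph{disturbed} if it is spoilt, has a spoilt neighbour, or is one of the $k$ positions on either side of a cut.

\begin{clm}\label{cl:disturbed}
After applying a suitable permutation of $V$ to the whole construction, each real vertex is the colour of $O^*(n^{1/4})$ disturbed positions, and each unit without dummies has $O^*(n^{1/4})$ disturbed positions.
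\end{clm}

\begin{inproof}
Cuts disturb $O^*(1)$ positions in each unit. They disturb $O^*(1)$ positions of each real colour, by the choice of the shifts and because a real vertex appears in $O^*(1)$ tours outside the units. Dummies disturb $O^*(n^{1/4})$ positions of each real colour.

For $v\in V$, let $\Gamma_v$ consist of the pairs of real vertices that are images of edges meeting the window of a position coloured $v$. Each $\Gamma_v$ and each unit has $O^*(n)$ edges. An edge with forbidden image disturbs at most $2s$ positions. So it suffices that each of these graphs $\Gamma$ contain $O^*(n^{1/4})$ forbidden pairs.

Split the forbidden pairs into at most $4n^{1/4}$ matchings, and choose the permutation at random. Any $j\le n/4$ given edges all land in a given matching with probability at most $(2/n)^j$. Hence $\Gamma$ receives $j$ edges of this matching with probability at most $\binom{e(\Gamma)}{j}(2/n)^j$. This is at most $2^{-\Lambda}$ for a suitable $j=O^*(1)$, and a union bound finishes the proof.
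\end{inproof}

A vertex is \emph{frozen} in a unit if it is the colour of a disturbed position of that unit.

\step{Step 4. A partial colouring of $H$.}
Put $\mu(v)=(\deg_Gv-d_\psi(v))/r$. These are integers, and their sum is the number of positions left uncoloured by $\psi$. If $\mu_0(v)$ positions of $H_0$ have colour $v$, then the bounds on $|S_v|$ give
\[
n^{1/3}/3s^2\le\mu(v)-\mu_0(v)\le n^{1/3}/2 .
\]
Summing over $v$, we see that the copy of $P_L^k$ in (a) has room for the following operation. Cut the tours of $H_0$ and write them along this copy, leaving at least $2k$ positions empty before, between and after them. Then erase the colours of the spoilt positions.

Call the uncoloured positions of $H$ \emph{blanks}. Each blank has degree $r$, and its coloured neighbours have distinct colours. The image $I$ of the present colouring is contained in $G$. An edge of $H_0$ can fail to contribute to $I$ only if both its ends are disturbed. So, by Claim~\ref{cl:disturbed}, the multigraph $D=G-I$ has maximum degree at most $2n^{1/3}$.

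Outside the domain of $\psi$, the colour $v$ is now used $\mu(v)-\nu(v)$ times, where $0\le\nu(v)\le n^{1/3}$. The number of blanks is $\sum_v\nu(v)$. Assign to each blank $p$ a \emph{target} $b_p\in V$, so that each $v$ is the target of $\nu(v)$ blanks.

\step{Step 5. A formal correction.}
A \emph{symbol} is a real vertex or a \emph{variable}, whose value will be chosen later. We treat multigraphs on symbols as integer combinations of unordered pairs. Colour each blank $p$ by a variable $z_p$, and let $J$ be the image of the edges that meet blanks.

A \emph{request} $\alpha\to\beta$ with \emph{centre} $\alpha$ and \emph{leaves} $g_1,\dots,g_r$ is a plan to give the colour $\beta$ to a position of colour $\alpha$ whose neighbours have colours $g_1,\dots,g_r$. Its \emph{effect} on the image is $\sum_j(\beta g_j-\alpha g_j)$. We first make the following requests, called \emph{moves}.
\begin{itemize}
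\item For each blank $p$, an \emph{ordinary} move $z_p\to b_p$.
\item For each edge $ax$ of $D$, with a new variable $z$, a \emph{special} move $z\to a$ with $g_1=x$, and an \emph{ordinary} move $a\to z$.
\end{itemize}
All unspecified leaves are new variables. Subtract $I+J$ and the effects of the moves from $G$. The pairs $ax$ of the special moves cancel $D$, and we are left with $E=E^+-E^-$. Here $E^+$ consists of the pairs $\alpha g_j$ of all moves, and $E^-$ consists of $J$ and the uncancelled pairs $\beta g_j$.

These pairs are all different, and each contains a variable. Every symbol has the same degree in $E^+$ and $E^-$. For variables this is immediate, and for real vertices it follows from the choice of the targets. So $E$ splits into closed trails $v_0v_1\dots v_{2h-1}$, $h\ge2$, in which $v_iv_{i+1}$ has sign $(-1)^i$.

For each trail introduce new \emph{primed} variables $v'_0,\dots,v'_{2h-1}$. With indices modulo $2h$, the trail is the sum of the expressions
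\begin{align*}
&(-1)^i\,(v_iv_{i+1}+v'_iv'_{i+1}-v_iv'_i-v_{i+1}v'_{i+1}), &&0\le i\le 2h-1,\\
&(-1)^{i+1}(v'_iv'_{i+1}+v'_{2h-2-i}v'_{2h-1-i}-v'_iv'_{2h-1-i}-v'_{i+1}v'_{2h-2-i}), &&0\le i\le h-2.
\end{align*}
Each of them is a \emph{switch}, that is, it has the form $ax+by-ay-bx$. A switch contains at least two primed variables, a primed variable lies in at most four switches, and no pair is negative in two switches.

For each switch take new elements $g_{ij}$, where $1\le i,j\le r$ and $(i,j)\ne(1,1)$. We call them \emph{grid elements}; they will also receive values, but are not counted as symbols. We make $2r$ requests:
\begin{itemize}
\item \emph{row} $i$ is $a\to b$ with leaves $g_{i1},\dots,g_{ir}$, where $y$ replaces $g_{11}$;
\item \emph{column} $j$ is $b\to a$ with leaves $g_{1j},\dots,g_{rj}$, where $x$ replaces $g_{11}$.
\end{itemize}
The terms containing grid elements cancel, so their total effect is $ax+by-ay-bx$. Consequently
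\begin{equation}\label{identity}
I+J+(\text{the sum of the effects of all requests})=G.
\end{equation}
There are $O^*(n^{4/3})$ requests, and each real vertex appears in $O^*(n^{1/3})$ of them.

Arrange the symbols in \emph{stages}, with the real vertices first and then:
\begin{enumerate}
\item one stage for each $z_p$;
\item one stage $z,g_2,\dots,g_r$ for each special move;
\item one stage $g_1,\dots,g_r$ for each ordinary move;
\item one stage for each primed variable.
\end{enumerate}
The first variable of a stage is called \emph{leading}. The \emph{key pair} of a move is $\alpha g_1$, that of a first row is $ay$, and that of a first column is $bx$. Key pairs of different requests are different. The two members of a key pair belong to different stages, and the earlier one is the \emph{anchor} of the request. For the remaining rows and columns, the anchor is the centre. Among the centre and leaves of a request, only the anchor can be real.

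\step{Step 6. Assigning points.}
We give each variable $z$ a point $\bar z$, stage by stage. For a leading variable, let $\mathcal N$ be the set of the following symbols of earlier stages:
\begin{itemize}
\item for $z_p$, the target $b_p$ and the colours of the neighbours of $p$;
\item for a special move, $a$ and $x$;
\item for an ordinary move, $\alpha$ and $\beta$;
\item for a primed variable, the symbols sharing a switch with it.
\end{itemize}
Choose its point outside the groups of the points of $\mathcal N$, outside the lines joining two of these points, and outside the lines that are bad for one or two real members of $\mathcal N$. By (C2) this excludes $O(s^2q)$ of the $uq$ points, so a choice exists.

The line of a move $\alpha\to\beta$ is the line $\ell$ through $\bar\alpha$ and $\bar g_1$. By the rule above, $\bar\beta\notin\ell$, except for a special move with $\bar a=\bar x$. In that case $\ell$ is bad neither for $a$ nor for the pair $a,x$. In both cases,
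\begin{equation}\label{avoid}
\text{no unit on $\ell$ can contain both $g_1$ and $\beta$.}
\end{equation}
Choose distinct points $\bar g_2,\dots,\bar g_r$ on $\ell\setminus\{\bar\alpha,\bar g_1\}$, outside the group of $\bar\beta$ and, if $\beta$ is real, outside the lines bad for $\beta$. At most five groups have to be avoided, so we can do this with the type of $\{\bar\alpha,\bar g_1,\dots,\bar g_r\}$ in $\mathcal F$.

The two members of each pair of $E$ now have points in different groups. Hence, by the rule for primed variables, the four points of a switch satisfy the assumption of Claim~\ref{cl:grid}. Let $\mathcal B$ consist of the lines bad for the real vertices among $a,b$, and give the grid elements the points of the fixed grid.

Now the centre and leaves of each request have $s$ distinct points on one line, with type in $\mathcal F$. If the anchor is real, this line is not bad for it.

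\step{Step 7. Assigning values.}
Going through the stages, give each leading variable a uniformly random value in the part of its point. A request with a key pair is assigned the unit containing the values of this pair. The leaves $g_2,\dots,g_r$ of a move get uniformly random values in the appropriate clusters of its unit.

After the last stage, assign to each remaining request a uniformly random unit on its line that contains its centre. Give each grid element $g_{ij}$ a uniformly random value in the intersection of the two clusters at $\bar g_{ij}$ that belong to the units of row $i$ and column $j$. This intersection is nonempty by (C1). Finally, give each request a uniformly random \emph{slot} in $\{1,\dots,\lfloor\rho/2s\rfloor\}$. The \emph{vertices} of a request are the values of its centre and leaves. They all lie in its unit.

\begin{clm}\label{cl:uniform}
Given the value of the anchor of a request, its unit is uniform among the $t$ units on its line that contain this value. Given the anchor and the unit, each other vertex of the request takes any fixed value with probability at most $2/c$.
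\end{clm}

\begin{inproof}
Given the earlier stages, every variable is uniform in its part. For leading variables this is the definition. For a later leaf of a move, it holds because the unit of the move is uniform among those through its anchor, so that its cluster at the point of the leaf is uniform. This proves the first assertion. It also proves the second one for members of key pairs and for leaves of moves.

Consider $g_{ij}$ as a leaf of row $i$; columns are symmetric. Condition on the anchor and the unit of row $i$. By (C1), it suffices to show that the cluster at $\bar g_{ij}$ of the unit of column $j$ is uniform, since then each value has probability at most $\frac1t\cdot\frac{2t}c$.

This is clear for $j\ge2$. If $j=1$, then $i\ge2$, and the conditioning concerns only $a$ and an independent choice. A primed variable is uniform and independent of all other symbols. So if $b$ or $x$ is primed, we are done. Otherwise $a$ is primed, hence independent of $(b,x)$, and the first assertion applies.
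\end{inproof}

\begin{clm}\label{cl:same}
Two different requests get the same unit with probability at most $1/t$.
\end{clm}

\begin{inproof}
If one of them has no key pair, or if their key pairs are completed at different stages, then one unit is uniform among $t$ possibilities after the other has been determined. So suppose that both key pairs are completed at the same stage.

If this is the stage of a move $\alpha\to\beta$ with unit $U$, the key pairs concerned are $\alpha g_1$ and pairs $\beta g_j$. By (\ref{avoid}), $\beta\notin U$, so the unit of $\beta g_j$ is not $U$. The units of $\beta g_j$ and $\beta g_{j'}$ differ as well, because $U$ is the only unit containing $g_j$ and $g_{j'}$.

Otherwise the pairs are $zy$ and $zy'$, where $z$ is leading and $y,y'$ are distinct members of $\mathcal N$. If $\bar y\ne\bar y'$, the two requests have different lines. If $\bar y=\bar y'$, the units coincide only if $y$ and $y'$ lie in one cluster of the common line. When both are real, Step 6 excludes this. When they are not, one is a variable of a later stage than the other, and the probability is $1/t$.
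\end{inproof}

\begin{clm}\label{cl:lll}
There is an outcome in which the unit of each request contains no dummy, no vertex of a request is frozen in its unit, and requests with the same unit have disjoint vertex sets and different slots.
\end{clm}

\begin{inproof}
Let $A_W$ be the event that a request $W$ violates one of the first two conditions. Each cluster of its unit is either uniformly distributed or the cluster of a real anchor, and the latter contains no dummy. So the unit contains a dummy with probability $O^*(n^{1/4})/t$. By Claim~\ref{cl:disturbed}, a real vertex is frozen in $O^*(n^{1/4})$ units, and a unit without dummies has $O^*(n^{1/4})$ frozen vertices. With Claim~\ref{cl:uniform} this gives $\Pr(A_W)=O^*(n^{-1/4})$.

Let $A_{W,W'}$ be the event that $W$ and $W'$ violate the third condition. Generate the experiment from independent uniform random numbers, one for each stage, extra unit, grid element and slot. Each request depends on $O^*(1)$ of these numbers. Each number influences $O^*(1)$ requests, since a variable lies in $O(r)$ switches and influences the leaves of at most one move. Call two requests \emph{related} if they depend on a common number. By Claim~\ref{cl:same}, the requests $W'$ related to $W$ contribute $O^*(1/t)$ to $\sum_{W'}\Pr(A_{W,W'})$.

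For any vertex $v$, the expected number of requests whose anchor has value $v$ is $O^*(n^{1/3})$. Indeed, $O^*(n^{1/3})$ requests have the real anchor $v$, and each of the $O^*(n^{4/3})$ variable anchors equals $v$ with probability at most $1/ct$. By Claim~\ref{cl:uniform}, a fixed unit therefore receives $uc\cdot O^*(n^{1/3})/t=O^*(n^{1/3})$ requests in expectation. By the same claim, the expected number of these that use a fixed vertex, or a fixed slot, is $O^*(n^{-1/6})$. The request $W$ uses $s$ vertices and one slot, and is independent of each unrelated $W'$. Hence
\[
\Pr(A_W)+\sum_{W'\ne W}\Pr(A_{W,W'})=O^*(n^{-1/6}).
\]
An event sharing a random number with $A_W$ or $A_{W,W'}$ involves one of the $O^*(1)$ requests related to $W$ or $W'$. The probabilities of all such events add up to $O^*(n^{-1/6})<1/4$, and (T4) applies.
\end{inproof}

\step{Step 8. Recolouring.}
Fix such an outcome and colour each blank $p$ by the value of $z_p$. Consider a unit to which some requests are assigned. There are at most $\rho/2s$ of them, and the unit has fewer than $\rho/2$ frozen vertices. Applying Claim~\ref{cl:model} repeatedly, choose for each request a position of the unit whose window has the type of the request and whose colour lies in the cluster of its centre. Do this so that the colour sets of these windows are pairwise disjoint and contain no frozen vertex.

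By Claim~\ref{cl:lll}, some permutation of the unit preserves each cluster, fixes the frozen vertices, and maps each of these colour sets onto the vertex set of its request. Apply it to the colours of the non-blank positions that came from this unit.

The image of $H$ does not change. Indeed, the permutation is an automorphism of the unit. The edges of the unit missing from $I$ join frozen vertices, and the non-blank positions of the unit adjacent to blanks have frozen colours.

After all units have been treated, each request has its own position whose window carries exactly the requested colours. These positions are undisturbed, so they have the same neighbours in $H$ as in $H_0$. No two of them are adjacent, because windows in one unit have disjoint colour sets. Recolour all of them as requested. The effects add up, and by (\ref{identity}) the new image is $G$. The positions coloured by $\psi$ have not been touched.
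\end{proof}

\section{Shortest sequences and optimal caching}\label{sec:app}

We use the standard fact that nonnegative integers are the degrees of a loopless multigraph if their sum is even and none exceeds the sum of the others.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Each occurrence of a vertex contributes $2k$ to its degree, so the condition is necessary. For sufficiency, apply Theorem~\ref{thm:main} with $H=C^k_{e(G)/k}$ and with $\psi$ empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Put $j_0=\max(0,k-\sigma)$ and $M=nm$. Lower bounds of the required kind appear in \cite{JL,BLR}; we include the short argument. Each symbol must occur at least $m$ times, in the cyclic case too. Suppose that $j_0>0$. The occurrences of a symbol among the first $j_0$ terms are close to at most $j_0+k-1$ other symbols. At least $n-j_0-k=2k(m-1)+1$ symbols remain, so it occurs at least $m$ more times. Thus $f_k(n)\ge M+j_0$ and $f_k^{cyc}(n)\ge M$.

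For the upper bounds, number the positions of $C_M^k$ from $1$ to $M$. Colour the first $k$ and the last $k$ positions by distinct symbols $x_1,\dots,x_k$ and $x_{M-k+1},\dots,x_M$. The pairs
\[
x_{M+1-i}\,x_j,\qquad i\ge1,\quad j>j_0,\quad i+j\le k+1,
\]
form a graph $R_0$ of maximum degree $k-j_0\le\sigma$. The number $n\sigma=2kM-n(n-1)$ is even, so $R_0$ extends to a loopless $\sigma$-regular multigraph $R$.

The multigraph $K_n+R$ is nearly complete and $2km$-regular. By Theorem~\ref{thm:main}, our colouring extends to an Euler tour $x_1,\dots,x_M$ of radius $k$ of $K_n+R$. Hence $f_k^{cyc}(n)\le M$.

Now consider the ordinary sequence $x_1,\dots,x_M,x_1,\dots,x_{j_0}$. Compared with the tour, it loses one occurrence of each pair of $R_0$ and nothing else. These pairs have multiplicity at least two in $K_n+R$, so every pair is still covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
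Both lower bounds are given by (\ref{lower}). For $f_k(G)$, round every degree up to a multiple of $2k$, and raise three of them by a further $2k$. The increments are the degrees of a loopless multigraph $R$. By Theorem~\ref{thm:euler}, $G+R$ has an Euler tour of radius $k$. Its length is $\sum_v\lceil\deg v/2k\rceil+3$. Repeating its first $k$ terms at the end gives the required sequence.

For $c_k(G)$, let $M$ be the claimed value. Then $0\le e(P_M^k)-e(G)<k$. Double some edges of $G$ to obtain a multigraph $G^+$ with $e(G^+)=e(P_M^k)$.

The graph $P_M^k$ records which of $M$ reads meet under the first-in first-out rule. A \emph{turn} at $i$ modifies this rule: read $i+k+1$ displaces read $i+1$, and the next read displaces read $i$. This replaces the edge $\{i+1,i+k+1\}$ by $\{i,i+k+1\}$. It raises the degree of $i$ by one, lowers that of $i+1$ by one, and changes no other degree.

Colour the first $k$ and the last $k$ positions by the vertices of two disjoint $k$-cliques of $G$. Let $\eta(v)$ be $\deg_{G^+}v$ minus the degree of the position coloured $v$, if there is one. Then $\sum_v\eta(v)\equiv0\pmod{2k}$.

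List the vertices as $v_1,\dots,v_n$. For each $i<n$, choose
\[
(\eta(v_1)+\dots+\eta(v_i))\bmod 2k
\]
directed paths of length two from $v_i$ to $v_{i+1}$ in $G$. We can choose them greedily so that they are edge-disjoint from each other and from the two cliques, and no vertex is the middle vertex of more than $8k$ of them. Indeed, there are fewer than $2kn$ paths, so at most $n/4$ vertices reach this limit, and only $O(k+n^{1/5})$ other candidates are excluded at each step. In the resulting digraph, out-degree minus in-degree at $v$ is congruent to $\eta(v)$ modulo $2k$.

Make one turn for each arc, at the positions $4k,8k,12k,\dots$ in order. If the turn at $i$ belongs to the arc from $v$ to $v'$, colour $i$ by $v$ and $i+1$ by $v'$. All turns lie within the first $O(k^2n)$ positions, and $d_\psi(v)=O(k^2)$ for every $v$. So the resulting graph $H$ and its partial colouring satisfy (a)--(d) for $G^+$. Theorem~\ref{thm:main} yields a schedule of $M$ reads in which the ends of every edge meet.
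\end{proof}

We finish by showing that the formula for $f_k^{cyc}(n)$ requires $C\ge2$.

\begin{prop}\label{prop:two}
If $n=2km+1$, $m\ge2$ and $n\le(k+1)^2/2$, then $f_k^{cyc}(n)>nm$.
\end{prop}

\begin{proof}
A cyclic $k$-radius sequence of length $nm$ would cover each pair exactly once and contain each symbol $m$ times. Cut it into $\lceil nm/(k+1)\rceil$ blocks of $k+1$ consecutive terms, the last possibly shorter. The terms of a block are distinct, and two blocks share at most one symbol. So the first block meets $(k+1)(m-1)$ others, which gives $(k+1)(m-1)<nm/(k+1)$. Hence $n>(k+1)^2/2$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:f} and Proposition~\ref{prop:two} show that the threshold for the cyclic formula is polynomial in $k$, but they leave its exponent open.

\begin{problem}
Does Theorem~\ref{thm:f} hold for all $n\ge k^{2+o(1)}$?
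\end{problem}

Our construction starts from the identity $C_{2k+1}^k=K_{2k+1}$. We know of no counterpart to it for the bipartite patterns used in \cite{DLR}.

\begin{problem}
Is $f_k(K_{m,n})$ within $O(m+n)$ of the lower bound in \cite{DLR} whenever $m$ and $n$ exceed a fixed power of $k$?
\end{problem}

The correction procedure uses only disjoint windows in each unit, so it cannot repair errors of degree beyond about $n^{1/2}$. For $k=2$, much sparser graphs are allowed in \cite{GPRS}.

\begin{problem}
Is there an absolute constant $C'$ such that Theorem~\ref{thm:euler} holds for all graphs with $n\ge k^{C'}$ vertices and minimum degree at least $(1-k^{-C'})n$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon, J. Spencer, \emph{The Probabilistic Method}, Wiley, Chapter 5.
\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo, D. Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016).
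\bibitem{Bl} S. R. Blackburn, The existence of $k$-radius sequences, \emph{J. Combin. Theory Ser. A} 119 (2012).
\bibitem{BM} S. R. Blackburn, J. F. McKee, Constructing $k$-radius sequences, \emph{Math. Comp.} 81 (2012).
\bibitem{BLR} J. A. Bondy, Z. Lonc, P. Rz\k{a}\.zewski, Constructing optimal $k$-radius sequences, \emph{SIAM J. Discrete Math.} 30 (2016).
\bibitem{CLTZ} Y. M. Chee, S. Ling, Y. Tan, X. Zhang, Universal cycles for minimum coverings of pairs by triples, with application to 2-radius sequences, \emph{Math. Comp.} 81 (2012).
\bibitem{CES} S. Chowla, P. Erd\H os, E. G. Straus, On the maximal number of pairwise orthogonal Latin squares of a given order, \emph{Canad. J. Math.} 12 (1960).
\bibitem{CS} F. Criado, F. Santos, The maximum diameter of pure simplicial complexes and pseudo-manifolds, \emph{Discrete Comput. Geom.} 58 (2017).
\bibitem{DL} M. D\k ebski, Z. Lonc, Sequences of large radius, \emph{European J. Combin.} 41 (2014).
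\bibitem{DLRcirc} M. D\k ebski, Z. Lonc, P. Rz\k{a}\.zewski, Achromatic and harmonious colorings of circulant graphs, \emph{J. Graph Theory} 87 (2018).
\bibitem{DLR} M. D\k ebski, Z. Lonc, P. Rz\k{a}\.zewski, Sequences of radius $k$ for complete bipartite graphs, arXiv:1711.05091.
\bibitem{Ed} K. Edwards, Detachments of complete graphs, \emph{Combin. Probab. Comput.} 14 (2005).
\bibitem{Gh} S. P. Ghosh, Consecutive storage of relevant records with redundancy, \emph{Comm. ACM} 18 (1975).
\bibitem{GPRS} S. Glock, O. Parczyk, S. Rathke, T. Szab\'o, The maximum diameter of $d$-dimensional simplicial complexes, arXiv:2602.20890.
\bibitem{In} A. E. Ingham, On the difference between consecutive primes, \emph{Quart. J. Math.} 8 (1937).
\bibitem{Iw} H. Iwaniec, On the problem of Jacobsthal, \emph{Demonstratio Math.} 11 (1978).
\bibitem{JL} J. W. Jaromczyk, Z. Lonc, Sequences of radius $k$: how to fetch many huge objects into small memory for pairwise computations, \emph{ISAAC 2004}, LNCS 3341.
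\bibitem{JLT} J. W. Jaromczyk, Z. Lonc, M. Truszczy\'nski, Constructions of asymptotically shortest $k$-radius sequences, \emph{J. Combin. Theory Ser. A} 119 (2012).
\bibitem{Ke} P. Keevash, The existence of designs, arXiv:1401.3665.
\end{thebibliography}

\end{document}
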